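# The Minimal Sample Size of Multiple-dose Phase II Trials for Dose Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract** A dose optimization trial must find a dose that is both safe and efficacious, or conclude that there is none. Existing methods, including the MERIT design, minimize the sample size within a chosen family of designs. We study the minimum over all designs, adaptive or not, when the association between toxicity and efficacy is unknown. Suppose that the global type I error and the shortfall in generalized power must both be at most $\delta$. We prove that the minimal total sample size is $\log(1/\delta)/h+O(\log\log(1/\delta))$, give a finite-dimensional formula for $h$, and construct designs that attain it. This holds for any number of unordered doses and for two ordered doses. For any number $J$ of ordered doses, we give a design whose leading-order sample size does not depend on $J$, whereas that of every fixed allocation is proportional to $J$. In the limit of small effects, it needs at most $9/8$ as many patients as a single-dose trial.

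## 1 Introduction

The efficacy of a targeted cancer therapy need not increase with the dose. Sponsors are therefore asked to compare several doses before choosing the optimal biological dose (OBD). The main cost of this comparison is the number of patients it requires.

Yang et al. (2023) gave the problem a precise form. They defined a global type I error and two generalized powers for identifying doses with acceptable toxicity and efficacy. Their MERIT design has the smallest sample size among equally randomized designs that compare event counts with two cutoffs. Thall et al. (1988) had optimized two-stage designs for a single endpoint. Chen et al. (2026) developed joint interim monitoring of efficacy and toxicity, and Gu et al. (2026) derived sample sizes for comparing two doses by utility. Each of these papers works within a prescribed family of designs, so none determines how many patients the problem itself requires.

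Related questions arise in sequential experimentation. Nitinawarat et al. (2013) bounded the error exponent of adaptive tests with a fixed sample size. Jourdan et al. (2026) studied how to find an arm whose mean exceeds a threshold. For $J$ normal arms whose good and bad means are $\Delta$ standard deviations apart, the lower bound they take from Degenne (2023) is $2J\Delta^{-2}\log(1/\delta)$, a quarter of what equal allocation needs. For one monotone endpoint, Cheshire et al. (2021) obtained upper and lower bounds on the exponent that differ by a factor of 48. Exact solutions are known in special symmetric models, such as the search problem of Castañón (1995) and the feedback coding problem of Berlekamp (1964).

A sharp answer for dose optimization faces three difficulties. First, the hypotheses are composite and nonconvex: a dose can fail on either endpoint, the association is unknown, and several doses may be admissible. Second, errors arise from misleading data, which also misdirect an adaptive allocation. Optimizing the allocation proportions under the true parameters is therefore not enough. Third, the least favorable data change character during the trial, and a sharp lower bound must reflect this.

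We address these difficulties by identifying the least favorable course of a trial, which has two phases. In the first, all doses look poor and the design is forced to spread its patients. In the second, one dose recovers just enough to remain ambiguous. This gives the exact leading constant for unordered doses (Theorem 1) and for two ordered doses (Theorem 2). Theorem 1 also covers any number of categorical endpoints and general admissibility criteria. Theorem 3 gives explicit bounds for unequal error rates and shows that ordering removes the growth in $J$.

Section 2 presents the designs and theorems. Section 3 evaluates the constants, and Section 4 discusses what remains open. Proofs are in the Appendix.

## 2 Method

### 2.1 OBD admissible set

Consider doses $1,\dots,J$, with $J\ge2$. Patients at dose $j$ have independent outcomes $(Y_T,Y_E)\in\mathcal Y=\{0,1\}^2$ with law $P_j$. Fix thresholds
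$$0<\phi_{T,1}<\phi_{T,0}<1,\qquad 0<\phi_{E,0}<\phi_{E,1}<1 .$$
Toxicity *passes* if its rate is at most $\phi_{T,1}$ and *fails* if it is at least $\phi_{T,0}$. Efficacy passes if its rate is at least $\phi_{E,1}$ and fails if it is at most $\phi_{E,0}$. As in Yang et al. (2023), each endpoint either passes or fails. This gives four compact convex classes of laws:

- $\mathcal G$: both endpoints pass, and the dose is *admissible*;
- $\mathcal L$: only efficacy fails;
- $\mathcal H$: only toxicity fails;
- $\mathcal X$: both fail.

Write $\mathcal B=\mathcal L\cup\mathcal H\cup\mathcal X$. The association between the endpoints is unrestricted and may vary with the dose.

The *unordered model* allows every configuration in $(\mathcal G\cup\mathcal B)^J$. In the *ordered model*, doses at which efficacy fails precede those at which it passes, and doses at which toxicity passes precede those at which it fails. Monotone dose–response curves have this property.

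All results remain true if the four classes are restricted to laws whose rates equal the thresholds. The ordered model then consists exactly of the hypotheses $H_0(s,k)$ and $H_1(u,v)$ of Yang et al. (2023), with free association.

### 2.2 Global type I error and generalized power

A *design of size $N$* treats at most $N$ patients and reports a set $\mathcal A$ of doses. It may use all earlier outcomes and external randomization to assign each patient or to stop.

The global type I error $\alpha$ is the supremum of $\Pr(\mathcal A\neq\emptyset)$ over configurations with no admissible dose. The generalized powers are the following infima over all other configurations in the model:
$$\beta_1=\inf\Pr(\mathcal A\ne\emptyset\text{ and every dose in }\mathcal A\text{ is admissible}),$$
$$\beta_2=\inf\Pr(\mathcal A\text{ contains an admissible dose}).$$

Let $N^*(\alpha^*,\delta)$ be the smallest size of a design with $\alpha\le\alpha^*$ and power at least $1-\delta$. We prove lower bounds for $\beta_2$ and upper bounds for $\beta_1$. Since $\beta_1\le\beta_2$, every theorem holds for either power.

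### 2.3 Optimal design for unordered doses

Let $K(Q,P)=\sum_yQ(y)\log\{Q(y)/P(y)\}$ and $K(Q,\mathcal C)=\min_{P\in\mathcal C}K(Q,P)$. We use the convention $0\cdot\infty=0$. For $t,s\ge0$ and a law $Q$ on $\mathcal Y$, define
$$M(t,Q,s)=\min_{Q',\ G\in\mathcal G,\ B'\in\mathcal B}\ \max_{P\in\{G,B'\}}\{tK(Q,P)+sK(Q',P)\},$$
where $Q'$ ranges over all laws. This measures how hard it is for a dose with $t$ patients and empirical law $Q$ to remain ambiguous after $s$ more patients. Put
$$h^*=\min_{Q,\ t,s\ge0,\ Jt+s=1}\{(J-1)\,t\,K(Q,\mathcal B)+M(t,Q,s)\}.\tag{2.1}$$

Let $n_j$ and $\hat P_j$ be the current sample size and empirical law at dose $j$. Say that dose $j$ *looks admissible* if $n_jK(\hat P_j,\mathcal G)\le n_jK(\hat P_j,\mathcal B)$.

**Design 1.** Fix $0<h<h^*$.

(a) Assign each patient to a dose with the largest score
$$X_j=n_j\{K(\hat P_j,\mathcal B)-h\}.$$
Untried doses have score zero, and ties are broken arbitrarily.

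(b) After $N$ patients, take a dose with the largest score. Report it if it looks admissible, and otherwise report $\mathcal A=\emptyset$.

The score is Hoeffding's (1965) statistic against inadmissibility, less a charge $h$ per patient. It is related to the threshold indices of Locatelli et al. (2016) and Jourdan et al. (2026).

**Theorem 1.** *In the unordered model there is a constant $c$ such that, for all large $N$, every design of size $N$ satisfies*
$$\max(\alpha,1-\beta_2)\ge N^{-c}e^{-h^*N},$$
*while Design 1 with $h=h^*-1/N$ satisfies*
$$\max(\alpha,1-\beta_1)\le N^{c}e^{-h^*N}.$$
*Consequently, as $\delta\to0$,*
$$N^*(\delta,\delta)=\frac{\log(1/\delta)}{h^*}+O\big(\log\log(1/\delta)\big).$$
*The same statements hold for any finite outcome set $\mathcal Y$ and any disjoint compact classes $\mathcal G,\mathcal B$, each containing a law with full support.*

The last sentence allows graded toxicity, additional categorical endpoints, and admissibility defined by a utility. No convexity is required.

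### 2.4 Optimal design for two ordered doses

With two ordered doses, an inadmissible dose below an admissible one lies in $\mathcal L$, and one above it lies in $\mathcal H$. The two doses therefore play different roles. Define
$$h^\circ=\min\ \max\big\{M(t_1,Q_1,s)+t_2K(Q_2,\mathcal H),\ \ M(t_2,Q_2,s)+t_1K(Q_1,\mathcal L)\big\},\tag{2.2}$$
where the minimum is over laws $Q_1,Q_2$ and $t_1,t_2,s\ge0$ with $t_1+t_2+s=1$. After $n$ patients, let
$$D_1=M(n_1,\hat P_1,N-n)+n_2K(\hat P_2,\mathcal H),$$
$$D_2=M(n_2,\hat P_2,N-n)+n_1K(\hat P_1,\mathcal L).$$
A small $D_j$ warns that few patients remain to settle the status of dose $j$.

**Design 2.**

(a) Start with dose 1 as the current dose, and assign each patient to the current dose.

(b) After each patient, including the last, make the other dose $j$ current if $D_j<h^\circ N$.

(c) At the end, report the current dose if it looks admissible, and otherwise report $\mathcal A=\emptyset$.

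**Theorem 2.** *In the ordered model with $J=2$, the three displayed conclusions of Theorem 1 hold with $h^\circ$ in place of $h^*$ and Design 2 in place of Design 1.*

### 2.5 Explicit sample sizes for any number of doses

For $e\in\{T,E\}$ and $0\le\theta\le1$, let
$$\Lambda_e(\theta)=-\log\{\phi_{e,0}^{1-\theta}\phi_{e,1}^{\theta}+(1-\phi_{e,0})^{1-\theta}(1-\phi_{e,1})^{\theta}\}.$$
Let $\Lambda_-=\min(\Lambda_T,\Lambda_E)$, and let $\Lambda_+$ be the least concave majorant of $\max(\Lambda_T,\Lambda_E)$. We now allow the stricter target $\alpha^*=\delta^a$, with $a\ge1$ fixed. Define
$$\nu_m(\Lambda)=\inf_{0<\eta<1}\frac{(1-\eta)a+\eta}{\min\{\Lambda(\eta),\Lambda(\eta/m)\}}.$$

Let $\xi_e$ be one patient's log-likelihood ratio of $\phi_{e,1}$ to $\phi_{e,0}$. The next design has two constants $d,w>0$, which are specified in the proof and do not depend on $\delta$.

**Design 3.**

(a) Proceed in *visits*, starting at dose 1. During a visit, treat patients at one dose and accumulate $\xi_T$ and $\xi_E$ in two sums, each restarted at zero.

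(b) End the visit when a sum is at most $-d$. Call that endpoint the *trigger*, choosing efficacy if both qualify.

(c) In the unordered model, move to the next dose cyclically. In the ordered model, move up one dose if the trigger is efficacy and down one if it is toxicity, staying put if there is no such dose.

(d) After $N$ patients, let $v$ be the number of completed visits. Report the current dose if both current sums exceed $(a-1)\log(1/\delta)+vw$, and otherwise report $\mathcal A=\emptyset$.

Correcting wrong moves by a random walk is an idea from noisy binary search (Feige et al., 1994).

Write $x\lesssim N^*\lesssim y$ if every limit point of $N^*(\delta^a,\delta)/\log(1/\delta)$ as $\delta\to0$ lies in $[x,y]$.

**Theorem 3.** *Let $J\ge2$ and $a\ge1$.*

*(i) In the unordered model,*
$$\max_e\nu_J(\Lambda_e)\lesssim N^*\lesssim\nu_J(\Lambda_-).$$

*(ii) In the ordered model,*
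$$\max\{\nu_1(\Lambda_T),\nu_1(\Lambda_E),\nu_2(\Lambda_+)\}\lesssim N^*\lesssim\nu_2(\Lambda_-).$$

*(iii) In either model, the smallest size of a design whose allocation is fixed in advance is*
$$\{J\max_e\nu_1(\Lambda_e)+o(1)\}\log(1/\delta).$$
*Equal allocation with the two-cutoff rule of MERIT attains this size.*

The bounds in (i) coincide whenever one of $\Lambda_T,\Lambda_E$ lies below the other. The bounds in (ii) coincide if the two curves are equal. They also coincide if one curve lies below the other and $a$ is large enough that the minimizer in $\nu_1(\Lambda_-)$ satisfies $\Lambda_-(\eta/2)\ge\Lambda_-(\eta)$. In that case, $J$ ordered doses cost no more, to first order, than one dose.

For small effects, $\Lambda_-(\theta)\approx\Delta^2\theta(1-\theta)/2$, where $\Delta$ is the smaller standardized effect. For this quadratic, elementary minimization gives
$$\Delta^2\nu_m=\begin{cases}2(1+1/m)(a+m),&1\le a\le m^2,\\ 2(1+\sqrt a)^2,&a\ge m^2.\end{cases}$$
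With $a=1$, in units of $\Delta^{-2}\log(1/\delta)$, a single dose needs $8$ and a fixed allocation needs $8J$. The optimum is $2(J+1)^2/J$ for unordered doses, and it lies between $8$ and $9$ for any number of ordered doses. The ratio $9/8$ also appears in the weak-signal limit of Berlekamp's (1964) feedback exponent.

### 2.6 Practical consideration for trial implementation

Design 1 can be run without solving (2.1). Theorems 1 and 3 give $h^*\ge1/\nu_J(\Lambda_-)$ with $a=1$, so any smaller positive $h$ may be used. The proof then bounds both errors by $N^ce^{-hN}$.

The lower bound $\nu_J(\Lambda_E)$ uses only configurations with constant toxicity and with efficacy that is flat except at one dose. When $\Lambda_E\le\Lambda_T$, assuming monotone toxicity and unimodal efficacy therefore saves nothing to first order. The saving in (ii) relies on the ordering of efficacy.

## 3 Numerical study

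Table 1 evaluates Theorem 3 for the four threshold settings of Yang et al. (2023). A range is shown when the two bounds differ.

**Table 1.** Limiting total sample size per unit of $\log(1/\delta)$, for $(\phi_{T,0},\phi_{T,1})=(0.4,0.2)$ and $a=1$.

| $(\phi_{E,0},\phi_{E,1})$ | Fixed, $J=2$ | Fixed, $J=3$ | Unordered, $J=2$ | Unordered, $J=3$ | Ordered, any $J$ |
|---|---|---|---|---|---|
| (0.1, 0.3) | 81.1 | 121.6 | 45.3 | 53.3 | 40.5–45.3 |
| (0.2, 0.4) | 81.1 | 121.6 | 46.0–46.7 | 55.1–56.1 | 44.7–46.7 |
| (0.3, 0.5) | 93.8 | 140.7 | 53.0 | 63.1 | 46.9–53.0 |
| (0.4, 0.6) | 98.0 | 147.0 | 55.2 | 65.4 | 49.0–55.2 |

Without an ordering assumption, the limiting saving over MERIT exceeds 42% for two doses and 53% for three. For three ordered doses it exceeds 61%. These are limits as $\delta\to0$, and a trial at conventional error rates would need its own calibration.

## 4 Discussion

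We have determined the leading-order sample size for dose optimization with any number of unordered doses and with two ordered doses. MERIT is first-order optimal among fixed allocations, so the whole saving comes from adaptive assignment.

For $J\ge3$ ordered doses, we have not determined the exact constant when the bounds in Theorem 3(ii) differ. In particular, we do not know whether it equals $1/h^\circ$ when $a=1$.

Our designs assume that outcomes are available before the next assignment. They report at most one dose, which suffices for both generalized powers but leaves less information on the other doses. The guarantees do not cover rates strictly between the thresholds. Finding the sharp constants with such doses, or with few interim analyses, is a natural next step.

## Appendix

### 1. Preliminary results

All minima defining $M$, $h^*$ and $h^\circ$ are attained, by compactness and lower semicontinuity. Disjointness of $\mathcal G$ and $\mathcal B$ makes $h^*$ and $h^\circ$ positive, and the full-support laws make them finite.

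The first lemma switches a dose to another law after a quota of observations, as in the "simulator" argument of Simchowitz et al. (2017). Here the last dose to fill its quota is treated differently from the others.

**Lemma 1.** *Let $S$ be a nonempty set of doses, and let $s$ and $t_j$ $(j\in S)$ be nonnegative with sum 1. Take laws $B_1,\dots,B_J$ and, for $k\in S$, laws $Q_k,Q_k',B_k',G_k$. Suppose that, for each $k\in S$, replacing $B_k$ by $B_k'$ in $(B_1,\dots,B_J)$ gives a null configuration of the model, and replacing it by $G_k$ gives an alternative configuration. Put*
$$u_k(P)=\sum_{j\in S\setminus\{k\}}t_jK(Q_j,B_j)+t_kK(Q_k,P)+sK(Q_k',P),$$
*and suppose that $U_0=\max_ku_k(B_k')$ and $U_1=\max_ku_k(G_k)$ are finite. Then there is a constant $c$ such that every design of size $N\ge2$ satisfies*
$$\alpha e^{NU_0}+(1-\beta_2)e^{NU_1}\ge N^{-c}.$$

*Proof.* For each $j\in S$, draw a first list of $\lceil t_jN\rceil$ outcomes from $Q_j$ and a second list of $\lfloor sN\rfloor$ outcomes from $Q_j'$, all independently. Run the design with the following outcomes.

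- A dose $j\in S$ uses its first list until that list is exhausted.
- If $j$ is the last dose in $S$ to exhaust its first list, it then uses its second list. Empty lists count as exhausted at the start, in index order.
- All other outcomes at any dose $j$ are drawn afresh from $B_j$.

The second list is long enough, because the first lists together contain at least $(1-s)N$ entries. Call the resulting probability measure $\mathbb Q$.

Let $\kappa$ be the last dose to exhaust its first list or, if some first lists are never exhausted, the lowest such dose. This is a function of the trial record. On $\{\kappa=k\}$, compare $\mathbb Q$ with the configuration having $P\in\{B_k',G_k\}$ at dose $k$ and $B_j$ elsewhere. The assignment probabilities cancel. The log-likelihood ratio is a sum, over the entries used, of

- $\log(Q_j/B_j)$ along the first list of each $j\in S\setminus\{k\}$;
- $\log(Q_k/P)$ along the first list of $k$;
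- $\log(Q_k'/P)$ along the second list of $k$.

With probability at least $(N+1)^{-2J|\mathcal Y|}$, every list has its most likely count vector. That vector is within $O(1)$ of its expectation. On this event, each sum over a complete list equals its length times the corresponding divergence, up to $O(1)$.

Each summand $Z$ satisfies $Ee^{-Z}\le1$. Apply the maximal inequality for nonnegative supermartingales to the reversed list. It shows that all suffix sums are at least $-x$, except with probability $e^{-x}$. Take $x$ to be a large multiple of $\log N$, and note that a prefix sum is a complete sum minus a suffix sum. With $\mathbb Q$-probability at least $N^{-c_1}$, the log-likelihood ratio is then at most $Nu_\kappa(P)+c_1\log N$ for both choices of $P$.

Partition this set of records by $\kappa$ and by whether $\mathcal A$ is empty. Change measure to the null configuration when $\mathcal A\ne\emptyset$ and to the alternative when $\mathcal A=\emptyset$. This gives
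$$N^{-c_1}\le JN^{c_1}\{\alpha e^{NU_0}+(1-\beta_2)e^{NU_1}\}.\qquad\square$$

**Lemma 2.** *Run any design of size $N$ under $(P_1,\dots,P_J)$. Split the outcomes at each dose into at most two consecutive segments, in any data-dependent way. Let $W$ be the sum over segments of the length times $K(\text{empirical law},P_j)$. Then*
$$\Pr(W\ge x)\le(N+1)^{2J(|\mathcal Y|+1)}e^{-x}.$$

*Proof.* Generate an independent sequence of outcomes for each dose in advance. There are at most $(N+1)^{2J(|\mathcal Y|+1)}$ choices of segment lengths and empirical laws. For fixed lengths the segments are independent, and a segment of length $n$ has empirical law $Q$ with probability at most $e^{-nK(Q,P_j)}$. A union bound finishes the proof. $\square$

**Lemma 3.** *Let $\mathcal C$ be a compact class containing a law with full support. In a trial of size $N$, one more observation at dose $j$ lowers $n_jK(\hat P_j,\mathcal C)$ by at most $1+\log N$.*

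*Proof.* This quantity is the minimum of the negative log-likelihood over $\mathcal C$, minus its unrestricted minimum. The first minimum cannot decrease. After $n$ observations, the updated empirical law is at least $n/(n+1)$ times the old one and gives the new outcome mass at least $1/(n+1)$. The second minimum therefore increases by at most $1+\log(n+1)$. $\square$

We also record a fact about the final decision. Split the outcomes at dose $k$ into segments of lengths $t,s$ with empirical laws $Q,Q'$, and put
$$\Gamma(P)=tK(Q,P)+sK(Q',P).$$
Then $\Gamma(P)$ equals $n_kK(\hat P_k,P)$ plus a nonnegative term that does not depend on $P$. So dose $k$ looks admissible exactly when $\min_{\mathcal G}\Gamma\le\min_{\mathcal B}\Gamma$. If this verdict is wrong, in either direction, then
$$\Gamma(P_k)\ge\max\Big(\min_{\mathcal G}\Gamma,\ \min_{\mathcal B}\Gamma\Big)\ge M(t,Q,s).\tag{A.1}$$

Finally, for binary endpoints and $0\le\theta\le1$, monotonicity in the event rate gives
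$$Ee^{\theta\xi_e}\le e^{-\Lambda_e(\theta)}\ \text{ if $e$ fails},\qquad Ee^{-(1-\theta)\xi_e}\le e^{-\Lambda_e(\theta)}\ \text{ if $e$ passes}.\tag{A.2}$$
Combine these with $K(Q,P)\ge E_Qf-\log E_Pe^f$. If $e$ fails under $P$ and passes under $P'$, then for every $Q$,
$$(1-\theta)K(Q,P)+\theta K(Q,P')\ge\Lambda_e(\theta).\tag{A.3}$$
Equality holds at $Q\propto P^{1-\theta}P'^{\theta}$ when both laws have independent endpoints, have rates $\phi_{e,0}$ and $\phi_{e,1}$ for $e$, and agree on the other endpoint.

### 2. Proof of Theorem 1

For the lower bound, apply Lemma 1 with $S=\{1,\dots,J\}$, using a minimizer of (2.1) at every dose. Then $\max(U_0,U_1)=h^*$.

For the upper bound, run Design 1 and put $d_0=h+1+\log N$. By Lemma 3, one observation lowers a score by at most $d_0$. Let $-R\le0$ be the lowest value taken by $\max_jX_j$ at times $0,\dots,N$, and let $k$ be the dose chosen in step (b).

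The second largest score never increases, since only a largest score is changed. Each tried dose had score at least $-R$ just before its last patient. Hence, at the end,
$$X_k\ge-R,\qquad -R-d_0\le X_j\le-R\quad(j\ne k).\tag{A.4}$$

For $j\ne k$, put $b_j=n_jK(\hat P_j,\mathcal B)=hn_j+X_j$ and $g_j=n_jK(\hat P_j,\mathcal G)$. We claim that
$$g_j\ge hn_j+(J-1)R.\tag{A.5}$$
If $n_j=0$, then (A.4) forces $R=0$ and the claim holds. Otherwise, (2.1) with $s=0$ gives
$$(J-1)b_j+\max(b_j,g_j)\ge Jh^*n_j>Jhn_j.$$
Since $b_j\le hn_j-R$, it follows that $\max(b_j,g_j)>hn_j+(J-1)R\ge b_j$. This proves (A.5). Together with (A.4), it shows that, whatever the true law,
$$n_jK(\hat P_j,P_j)\ge hn_j-R-d_0\qquad(j\ne k).\tag{A.6}$$

Split the outcomes at dose $k$ at a time when the largest score was $-R$, and leave the other doses unsplit. The first segment satisfies $tK(Q,\mathcal B)\le ht-R$. By (2.1) and homogeneity in $(t,s)$,
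$$M(t,Q,s)\ge h(Jt+s)-(J-1)(ht-R)=hn_k+(J-1)R.\tag{A.7}$$

An error can occur in only two ways.

*The verdict on $k$ is wrong.* Then (A.1), (A.6) and (A.7) give $W\ge hN-(J-1)d_0$.

*Dose $k$ is correctly rejected, but some $j\ne k$ is admissible.* Dose $k$ contributes at least $hn_k-R$ to $W$, by (A.4). Dose $j$ contributes at least $hn_j+(J-1)R$, by (A.5). Applying (A.6) to the remaining doses gives $W\ge hN-(J-2)d_0$.

By Lemma 2, under every configuration the error probability is at most
$$(N+1)^{2J(|\mathcal Y|+1)}e^{(J-1)d_0}e^{-hN}.$$
Taking $h=h^*-1/N$ proves the upper bound. Inverting the two bounds gives the formula for $N^*$. $\square$

### 3. Proof of Theorem 2

For the lower bound, apply Lemma 1 to a minimizer of (2.2), with $B_1\in\mathcal L$ and $B_2\in\mathcal H$. The required configurations are ordered, because any class may follow $\mathcal L$ and any class may precede $\mathcal H$.

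For the upper bound, let $C=\min_e\max_\theta\Lambda_e(\theta)$. By (A.3) and its equality case,
$$M(t,Q,s)\ge(t+s)C,\qquad M(0,Q,1)=C.$$
In particular, $h^\circ\le C$. Put $r_1=n_1K(\hat P_1,\mathcal L)$ and $r_2=n_2K(\hat P_2,\mathcal H)$.

By (2.2), $\max(D_1,D_2)\ge h^\circ N$ at all times. Therefore, initially and after every application of step (b),
$$\text{the dose that is not current has } D\ge h^\circ N.\tag{A.8}$$
Let $k$ be the final current dose and $j$ the other dose. Let $\sigma$ be the time of the last switch, with $\sigma=0$ if there is none. All patients after time $\sigma$ receive dose $k$.

*Step 1: $D_k(\sigma)\ge h^\circ N-O(\log N)$.* This is clear if $\sigma=0$. Otherwise $D_k(\sigma-1)\ge h^\circ N$ by (A.8), and patient $\sigma$ lowers $r_j$ by at most $1+\log N$. It remains to check that
$$M(t,Q,s+1)\le M(t,Q,s)+O(\log N)\qquad(t+s\le N).$$
Take a minimizer $(Q',G,B')$ on the right. Mix each of $G$ and $B'$ with a fixed full-support law from its own convex class, giving that law weight $1/N$. The existing costs rise by at most $-N\log(1-1/N)\le2$. The additional term $K(Q',P)$ is at most $\log N+O(1)$, as required.

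*Step 2: $r_j\le n_jK(\hat P_j,P)$ for every $P\in\mathcal G\cup\mathcal B$.* If $\sigma=0$, then $n_j=0$. Otherwise the switch implies
$$r_j+(N-n_j)C\le D_k(\sigma)<h^\circ N\le CN,$$
so $r_j<n_jC$. A law $P$ outside the class defining $r_j$ differs from the minimizer in that class in the status of some endpoint. By (A.3), one of their two divergences from $\hat P_j$ is at least $C$. It must be that of $P$, which proves the claim.

*Step 3: the errors.* Split the outcomes at dose $k$ at time $\sigma$. If the verdict on $k$ is wrong, (A.1) and Steps 1 and 2 give
$$W\ge M(t,Q,N-\sigma)+r_j=D_k(\sigma)\ge h^\circ N-O(\log N).$$

The only other error is that $k$ is correctly rejected while $j$ is admissible. The ordering then places $P_k$ in the class defining $r_k$. By Step 2,
$$n_jK(\hat P_j,\mathcal B)\le r_j\le n_jK(\hat P_j,\mathcal G),$$
so $M(n_j,\hat P_j,0)=n_jK(\hat P_j,\mathcal G)$. Hence, by (A.8),
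$$W\ge r_k+n_jK(\hat P_j,\mathcal G)=D_j(N)\ge h^\circ N.$$
Lemma 2 completes the proof. $\square$

### 4. Proof of Theorem 3

Write $L=\log(1/\delta)$ and $x_0=(a-1)L\ge0$.

**Lower bounds in (i) and (ii).** Choose a set $S$ of $m$ doses and an endpoint $e_j$ for each $j\in S$. Let $G_j$ have independent endpoints with rates $(\phi_{T,1},\phi_{E,1})$. Obtain $B_j=B_j'$ by changing the rate of $e_j$ to $\phi_{e_j,0}$. Let $\Lambda$ be a concave majorant of all the $\Lambda_{e_j}$ that vanishes at 0 and 1, and put $\nu=\nu_m(\Lambda)$.

We show that the remaining parameters of Lemma 1 can be chosen so that $U_0\le a/\nu$ and $U_1\le1/\nu$. The functions $u_k(B_k)-a/\nu$ and $u_k(G_k)-1/\nu$ are continuous and convex in the measures $t_jQ_j$ and $sQ_j'$, which range over a compact convex set. By the minimax theorem, it suffices to show that every convex combination of these functions has a nonpositive minimum.

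Write the weights as $\lambda_k(1-\eta_k)$ and $\lambda_k\eta_k$, with $\sum\lambda_k=1$, and put $\eta=\sum\lambda_k\eta_k$. By the equality case of (A.3), the minimum is
$$\min\Big\{\min_{j\in S}\Lambda_{e_j}(\lambda_j\eta_j),\ \sum_{k\in S}\lambda_k\Lambda_{e_k}(\eta_k)\Big\}-\frac{(1-\eta)a+\eta}{\nu}.$$
Some $y=\lambda_j\eta_j$ is at most $\eta/m$. By concavity, the first term is at most
$$\min\{\Lambda(y),\Lambda(\eta)\}\le\min\{\Lambda(\eta/m),\Lambda(\eta)\}.$$
The minimum is therefore nonpositive, by the definition of $\nu$.

Lemma 1 now gives $\delta^ae^{Na/\nu}+\delta e^{N/\nu}\ge N^{-c}$, so $N\ge(\nu-o(1))L$. For (i), take all doses and a common endpoint. For (ii), take either $S=\{1\}$, or $S=\{1,2\}$ with $e_1=E$ and $e_2=T$, and place all higher doses in $\mathcal H$.

**Upper bounds in (i) and (ii).** Let $m=J$ in the unordered model and $m=2$ in the ordered model. Fix $\eta\in(0,1)$ and
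$$0<h<\min\{\Lambda_-(\eta),\Lambda_-(\eta/m)\}.$$
Choose $0<\theta<\eta/m$ with $\Lambda_-(\theta)\ge h$. Let $z$ bound $|\xi_T|$ and $|\xi_E|$. Set
$$A=e^{\theta(d+z)},\qquad w=\eta^{-1}\log(2A),$$
where $d$ is chosen below.

Consider a visit of length $\tau$, ignoring the limit $N$, with sums $S_e(n)$. By (A.2), for $\rho\in\{\theta,\eta\}$, the process $e^{\rho S_e(n)+hn}$ is a supermartingale if $e$ fails, and $e^{-(1-\rho)S_e(n)+hn}$ is one if $e$ passes. Optional stopping and Markov's inequality give the following bounds. If $e$ fails,
$$E(e^{h\tau};\tau<\infty)\le A,\qquad \Pr(\tau>n)\le Ae^{-hn},\qquad \Pr\{S_e(n)>x\}\le e^{-hn-\eta x}.\tag{A.9}$$
If $e$ passes,
$$E(e^{h\tau};e\text{ is the trigger})\le e^{-(1-\theta)d},\qquad \Pr\{S_e(n)\le x\}\le e^{-hn+(1-\eta)x}.\tag{A.10}$$
None of these bounds depends on the association.

Let $\ell_v$ be the total length of the first $v$ visits, and put $Z_v=E(e^{h\ell_v};\ell_v<\infty)$.

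Under a null configuration, $Z_v\le A^v$. Condition on the completed visits and apply (A.9) with $n=N-\ell_v$. This yields
$$\alpha\le e^{-hN}\sum_{v\ge0}A^ve^{-\eta(x_0+vw)}=2e^{-hN-\eta x_0}.\tag{A.11}$$

Under an alternative, call a completed visit *false* if its trigger passes at that dose. Among the first $v$ visits, the number $F$ of false visits satisfies
$$F\ge(v-J)/m.$$
In the unordered model, this holds because every cycle includes an admissible dose. In the ordered model, a visit that is not false moves one step closer to the interval of admissible doses, and a false visit moves at most one step away. Thus $v-F\le F+J$.

By (A.9) and (A.10), a false visit contributes a factor of at most $2Ae^{-d}$ to $Z_v$, and any other visit a factor of at most $A$. There are at most $2^v$ patterns of false visits, so successive conditioning gives
$$Z_v\le(4A)^ve^{-d(v-J)/m}.$$

The design fails only if the unfinished visit is at an inadmissible dose, or if it is at an admissible dose and one of its sums is at most $x_0+vw$. Hence
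$$1-\beta_1\le2Ae^{-hN}\sum_{v\ge0}(4A)^ve^{-d(v-J)/m}e^{(1-\eta)(x_0+vw)}.$$
The logarithm of the ratio of successive terms is $d(\theta/\eta-1/m)+O(1)$ as $d\to\infty$. Since $\theta<\eta/m$, we can fix $d$ to make it negative. Then
$$1-\beta_1\le c\,e^{-hN+(1-\eta)x_0},\tag{A.12}$$
with $c$ independent of $N$ and $\delta$.

By (A.11) and (A.12), both targets are met with
$$N=\frac{(1-\eta)a+\eta}{h}\,L+O(1).$$
Letting $h$ approach its upper limit and optimizing over $\eta$ proves the upper bounds.

**Part (iii).** In a fixed allocation, some dose $j$ receives at most $N/J$ patients. Place all lower doses in $\mathcal L$ and all higher doses in $\mathcal H$, with fixed laws. Their outcomes act only as external randomization for testing dose $j$. The lower bound with $m=1$ gives $N/J\ge(\nu_1(\Lambda_e)-o(1))L$ for each endpoint.

Conversely, give each dose $n$ patients and report it when both log-likelihood ratios exceed $x_0$. This is a two-cutoff rule on the event counts. By (A.2), for any $\eta\in(0,1)$, a failing endpoint is accepted with probability at most $e^{-n\Lambda_e(\eta)-\eta x_0}$. A passing endpoint is rejected with probability at most $e^{-n\Lambda_e(\eta)+(1-\eta)x_0}$. Choose $\eta$ separately for each endpoint. A union bound over doses and endpoints shows that $n=\{\max_e\nu_1(\Lambda_e)+o(1)\}L$ suffices. $\square$

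## References

Berlekamp, E. R. (1964). *Block Coding with Noiseless Feedback*. PhD thesis, MIT.

Castañón, D. A. (1995). Optimal search strategies in dynamic hypothesis testing. *IEEE Transactions on Systems, Man, and Cybernetics* 25, 1130–1138.

Chen, K., Zhou, H., Lee, J. J. and Yuan, Y. (2026). BOP2-TE: Bayesian optimal phase 2 design for jointly monitoring efficacy and toxicity with application to dose optimization. *Journal of Biopharmaceutical Statistics* 36, 43–58.

Cheshire, J., Ménard, P. and Carpentier, A. (2021). Problem dependent view on structured thresholding bandit problems. *ICML*; arXiv:2106.10166.

Degenne, R. (2023). On the existence of a complexity in fixed budget bandit identification. *COLT*.

Feige, U., Raghavan, P., Peleg, D. and Upfal, E. (1994). Computing with noisy information. *SIAM Journal on Computing* 23, 1001–1018.

Gu, X., Xu, C., Xu, L. and Yuan, Y. (2026). A utility score framework for dose optimization studies with binary efficacy-safety endpoints: sample size determination and bias characterization. arXiv:2603.15884.

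Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. *Annals of Mathematical Statistics* 36, 369–401.

Jourdan, M., Delahaye-Duriez, A. and Réda, C. (2026). An anytime algorithm for good arm identification. *Journal of Machine Learning Research* 27; arXiv:2310.10359.

Locatelli, A., Gutzeit, M. and Carpentier, A. (2016). An optimal algorithm for the thresholding bandit problem. *ICML*.

Nitinawarat, S., Atia, G. K. and Veeravalli, V. V. (2013). Controlled sensing for multihypothesis testing. *IEEE Transactions on Automatic Control* 58, 2451–2464.

Simchowitz, M., Jamieson, K. and Recht, B. (2017). The simulator: understanding adaptive sampling in the moderate-confidence regime. *COLT*.

Thall, P. F., Simon, R. and Ellenberg, S. S. (1988). Two-stage selection and testing designs for comparative clinical trials. *Biometrika* 75, 303–310.

Yang, P., Li, D., Lin, R., Huang, B. and Yuan, Y. (2023). Design and sample size determination for multiple-dose randomized phase II trials for dose optimization. arXiv:2302.09612.
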